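\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{Saturation for the branching from $GL(2m)$ to $Sp(2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In 1986, Sundaram gave a tableau rule for restricting an irreducible representation $L(\mu)$ of $GL(2m)$ to $Sp(2m)$. The analogue of the Knutson--Tao saturation theorem for this restriction was known only for $m\leq 5$. We prove it for every $m$ and all weights: if $|\mu|+|\nu|$ is even and $V(k\nu)$ occurs in $L(k\mu)$ for some $k\geq 1$, then $V(\nu)$ occurs in $L(\mu)$. The proof uses honeycombs with a mirror symmetry. As applications, we decide in polynomial time which symplectic representations occur, and we obtain saturation for the restriction of any tensor product of irreducible representations of $GL(2m)$.
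\end{abstract}

\maketitle

\section{Introduction}

Let $L(\mu)$ and $V(\nu)$ be irreducible representations of $GL(2m)$ and $Sp(2m)$. The multiplicity of $V(\nu)$ in $L(\mu)$ has several combinatorial models. Sundaram \cite{Sun} described it by Littlewood--Richardson tableaux. Lee \cite{Lee} built a crystal structure on King tableaux \cite{Kin} and semistandard oscillating tableaux, and used it to propose a rule for $V(\lambda)\otimes L(\mu)$. Such rules do not say directly which multiplicities are nonzero. For Littlewood--Richardson coefficients, that question is answered by the saturation theorem of Knutson and Tao \cite{KT}, which reduces it to linear inequalities.

Saturation fails for tensor products of $Sp(4)$ \cite{KM}, and holds up to a factor $2$ for symplectic and special orthogonal groups \cite{BK,Sam}. It holds without a factor for Newell--Littlewood numbers \cite{Min} and for tensor products of $Spin(2n)$ \cite{OAI}. For branching problems, Pasquier and Ressayre \cite{PR} established it for $Spin(2n-1)\subset Spin(2n)$, $G_2\subset Spin(7)$ and $F_4\subset E_6$, and for $Sp(2m)\subset SL(2m)$ with $m\leq 5$; see also \cite{Fei}. These pairs exhaust the proper spherical subgroups of minimal rank in simple groups \cite{Res}. To our knowledge the case $m>5$ has remained open.

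In this paper we prove saturation for $Sp(2m)\subset SL(2m)$ in every rank, with no stretching factor and no regularity assumption on the weights. This settles the last family on that list. Thus $V(\nu)$ occurs in $L(\mu)$ exactly when $|\mu|+|\nu|$ is even and an explicit linear system is feasible.

The main idea is to turn a Sundaram tableau into a honeycomb with a mirror symmetry, and to parametrize that honeycomb by a graph on which the symmetry acts freely. For a real honeycomb with integral boundary, a smallest such graph is integral except along an even number of half-integral cycles. B\'ezout's theorem and the Cauchy--Schwarz inequality force any two components containing these cycles to meet in one of three ways. In each case a local surgery makes both components integral.

Several ingredients come from earlier work. Removing cycles from a honeycomb is due to Knutson and Tao \cite{KT}, with a streamlined version in \cite{MPW}, and deforming an overlay at its crossings is due to Knutson, Tao and Woodward \cite{KTW}. Half-integral loops which are removed in pairs appear in Min's work on M\"obius honeycombs \cite{Min}. Sundaram's rule was expressed by flagged hives in \cite{KuT}. Two of our half-integral cycles can be disjoint, so the intersection must be found elsewhere in their components. This is the principal new step.

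There are three applications: a polynomial time test, an eigenvalue criterion, and an extension to several tensor factors. The test also decides when the oscillating tableaux in Lee's rule exist for $\lambda=\emptyset$. We do not treat $V(\lambda)\otimes L(\mu)$ for general $\lambda$.

Section 2 contains the definitions and the main theorems. In Section 3 we describe the smallest graphs. Section 4 passes between tableaux, hives and graphs. In Section 5 we carry out the surgery and prove saturation. Section 6 gives the applications.

\section{Definitions and the main result}

Throughout, $N=2m$, $\mu$ is a partition with at most $N$ parts, and $\nu$ is a partition with at most $m$ parts. Let $n_{\mu\nu}$ be the multiplicity of $V(\nu)$ in $L(\mu)$. The action of $-1\in Sp(2m)$ shows that $n_{\mu\nu}=0$ if $|\mu|+|\nu|$ is odd.

\subsection{Sundaram tableaux}

\begin{thm}[\cite{Sun}]\label{sundaram}
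The number $n_{\mu\nu}$ counts the Littlewood--Richardson tableaux of shape $\mu/\nu$ such that, for $1\leq k\leq m$,
\begin{enumerate}
\item the weight $\delta$ satisfies $\delta_{2k-1}=\delta_{2k}$,
\item the entry $2k-1$ does not occur in row $m+k$ or below.
\end{enumerate}
\end{thm}

Rows below row $m$ start in the first column, which is strictly increasing. By induction on $k$, condition (2) for all $k$ is therefore equivalent to the following: for all $k$, every entry of row $m+k$ is at least $2k$.

\subsection{Symplectic hives}
For a real function $h(i,j)$, $0\leq j\leq i\leq N$, with $h(0,0)=0$, put
\begin{gather*}
a_{ij}=h(i,j)-h(i-1,j),\qquad b_{ij}=h(i,j)-h(i,j-1),\\
c_{ij}=h(i,j)-h(i-1,j-1).
\end{gather*}
It is a \emph{hive} if it satisfies the rhombus inequalities
\begin{equation}\label{rhombus}
a_{i,j-1}\leq a_{ij},\qquad a_{ij}\leq a_{i-1,j-1},\qquad b_{i,j+1}\leq b_{i-1,j}\qquad(1\leq j<i\leq N).
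\end{equation}
The first inequality is equivalent to $b_{i-1,j}\leq b_{ij}$. It follows that $a_{ij}$ weakly decreases in $i$ and $b_{ij}$ weakly decreases in $j$. The reflection $(i,j)\mapsto(N+j-i,j)$ of the triangle permutes the inequalities \eqref{rhombus}.

\begin{definition}\label{sphive}
A symplectic hive of type $(\mu,\nu)$ is a hive such that
\begin{enumerate}
\item $h(i,j)=h(N+j-i,j)$ for all $i,j$,
\item $c_{ii}=\mu_i$ for $i\leq N$, and $a_{i0}=\nu_i$ for $i\leq m$,
\item $b_{m+k-1,2k-1}=b_{m+k,2k}$ for $1\leq k\leq m$.
\end{enumerate}
\end{definition}

\begin{example}
For $m=2$, $\mu=(3,2,1,0)$ and $\nu=(2,1)$, the only symplectic hive is
$$\begin{array}{ccccc}
0\\ 2&3\\ 3&9/2&5\\ 2&9/2&6&6\\ 0&3&5&6&6
\end{array}$$
It is not integral, and $|\mu|+|\nu|=9$ is odd.
\end{example}

\subsection{Symmetric networks}
Let $\B=\{(x_1,x_2,x_3)\in\R^3\mid x_1+x_2+x_3=0\}$, and put
$$d_1=(0,1,-1),\qquad d_2=(-1,0,1),\qquad d_3=(1,-1,0).$$
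The reflection $\sigma(x_1,x_2,x_3)=(-x_2,-x_1,-x_3)$ exchanges $d_1$ and $d_2$, and fixes the \emph{axis} $x_3=0$ pointwise.

We consider finite graphs in which some edges, called \emph{rays}, have only one endpoint. The other edges are called \emph{finite}.

\begin{definition}
A network is such a graph with a sign and a position $p(v)\in\B$ for each vertex $v$, and a color $1$, $2$ or $3$ for each edge, such that
\begin{enumerate}
\item each vertex meets exactly one edge of each color,
\item each ray is attached to a positive vertex,
\item each finite edge $e$ of color $i$ joins a positive vertex $v$ to a negative vertex $w$, and $p(w)-p(v)=\ell(e)d_i$ with length $\ell(e)\geq0$.
\end{enumerate}
\end{definition}

We draw finite edges as segments, and rays of color $i$ in the direction $d_i$. Edges may cross or overlap in this drawing. The \emph{coordinate} $x(e)$ of an edge of color $i$ is the constant value of $x_i$ along it. The position of a vertex is the triple of coordinates of its edges. A network is \emph{integral} if all $x(e)$ are integers, and then all lengths are integers too.

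\begin{definition}
A symmetric network is a network with an involution $\sigma$ of its graph which has no fixed vertex, preserves signs, exchanges the colors $1$ and $2$, and satisfies $p(\sigma v)=\sigma p(v)$. It has type $(\mu,\nu)$ if its rays of color $1$ have coordinates $\mu_1,\ldots,\mu_N$ and its rays of color $3$ have coordinates $\pm\nu_1,\ldots,\pm\nu_m$.
\end{definition}

Since $\sigma$ preserves signs, it fixes no edge. Note that $x(\sigma e)=-x(e)$.

\subsection{Main theorems}

\begin{thm}\label{main}
Suppose that $|\mu|+|\nu|$ is even. The following are equivalent:
\begin{enumerate}
\item $n_{\mu\nu}>0$,
\item $n_{k\mu,k\nu}>0$ for some integer $k\geq1$,
\item there is a real symplectic hive of type $(\mu,\nu)$.
\end{enumerate}
\end{thm}

We deduce it from the next two theorems, proved in Sections 4 and 5.

\begin{thm}\label{model}
The number $n_{\mu\nu}$ counts the integral symplectic hives of type $(\mu,\nu)$. It is positive if and only if there is an integral symmetric network of type $(\mu,\nu)$.
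\end{thm}

\begin{thm}\label{rounding}
If $|\mu|+|\nu|$ is even and there is a symmetric network of type $(\mu,\nu)$, then there is an integral one.
\end{thm}

\section{Minimal networks}

\subsection{Cancellation and displacements}
Suppose that a positive vertex $v$ and a negative vertex $w$ have the same position. Their edges of color $i$ leave this point in opposite directions. We \emph{cancel} $v$ and $w$ by deleting them and joining these two edges into one, for each $i$. An edge between $v$ and $w$ is simply deleted. The result is a network with the same ray coordinates. In a symmetric network we also cancel $\sigma v$ and $\sigma w$, which keeps it symmetric.

A \emph{displacement} of a symmetric network is a real function $y$ on its edges which vanishes on rays, has sum zero at each vertex, and satisfies $y(\sigma e)=-y(e)$. The coordinates $x+y$ define a symmetric network with the same ray coordinates, provided that the resulting lengths are nonnegative.

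In a connected network, the number of rays of any one color is the number of positive vertices minus the number of negative vertices. We call this number the \emph{degree}. If all lengths are positive, then the degree is positive, because a vertex maximizing a generic linear function must carry a ray.

Call a symmetric network \emph{minimal} if it has the fewest vertices among symmetric networks of its type.

\begin{lemma}\label{minimal}
In a minimal network, vertices of opposite signs have different positions, all lengths are positive, and there is no nonzero displacement.
\end{lemma}

\begin{proof}
The first assertion follows by cancellation, and implies the second. Let $y$ be a displacement. If it changes some length, we can choose $t\in\R$ so that $x+ty$ has nonnegative lengths, one of which is zero. Cancellation then contradicts minimality. If $y$ changes no length, it translates each connected component. Each component has rays of all three colors, so the translation is zero.
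\end{proof}

\subsection{Components}

\begin{lemma}\label{components}
Let $A$ be a connected component of a minimal network of type $(\mu,\nu)$. Either $A$ is integral, or it has the following properties:
\begin{enumerate}
\item $\sigma A=A$, and $A$ contains exactly one cycle $Z$,
\item $Z$ has $2L$ edges with $L$ even, and $\sigma$ rotates it by $L$ steps,
\item coordinates lie in $\frac12+\Z$ on $Z$, and in $\Z$ elsewhere.
\end{enumerate}
Call $A$ odd in the second case. The number of odd components is congruent to $|\mu|+|\nu|$ modulo $2$.
\end{lemma}

\begin{proof}
For a set $S$ of vertices, add the equations $\sum_{e\ni v}x(e)=0$ over $v\in S$, each multiplied by the sign of $v$. Edges with both endpoints in $S$ cancel. Call the result the \emph{balance equation} of $S$. It shows that an edge which cuts off a tree has an integer coordinate.

Suppose $\sigma A\neq A$. A cycle in $A$ would have even length. Alternating values $\pm1$ on it, with the opposite values on its mirror image, would give a displacement. Hence $A$ is a tree and is integral. By the balance equation, its ray coordinates have sum zero.

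Suppose $\sigma A=A$, with $2v$ vertices and $2f$ finite edges. Displacements supported on $A$ are given by $v$ equations in $f$ unknowns, so $f\leq v$. Connectedness gives $2f\geq 2v-1$. Thus $f=v$, and there is exactly one cycle $Z$. The involution fixes no vertex or edge of $Z$, so it is a rotation by half the length. It preserves signs, so $L$ is even. Edges outside $Z$ have integer coordinates.

Delete an edge $e$ of $Z$ and its image $\sigma e$. This leaves two trees exchanged by $\sigma$. One of them, say $S$, contains the positive end of $e$ and the negative end of $\sigma e$. Its balance equation is
$$2x(e)+\sum_{\text{rays }g\text{ of }S}x(g)=0.$$
Modulo $2$, the sum over rays is independent of $e$, since $S$ contains one ray from each $\sigma$-orbit in $A$. So $A$ is integral if this sum is even, and satisfies (3) if it is odd.

Finally, the sum of the coordinates of one ray from each $\sigma$-orbit of the whole network is $|\mu|+|\nu|$ modulo $2$.
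\end{proof}

\section{Bijections for the hive model}

In this section we prove Theorem \ref{model}.

\subsection{Tableaux and hives}
To a Littlewood--Richardson tableau of shape $\mu/\nu$ and weight $\delta$, attach
$$g(i,j)=\nu_1+\cdots+\nu_i+\#\{\text{entries at most $j$ in the first $i$ rows}\}.$$
For a partition $\delta$, this is a bijection onto the integral hives with $a_{i0}=\nu_i$, $c_{ii}=\mu_i$ and $b_{Nj}=\delta_j$; see Fulton's appendix to \cite{Buc}.

Put $\phi(i,j)=2i-j-N$, which changes sign under the reflection of the triangle. In the hive $g$, the number $a_{ij}$ is $\nu_i$ plus the number of entries at most $j$ in row $i$. So condition (2) of Theorem \ref{sundaram} says that $a_{ij}=0$ whenever $\phi(i,j)\geq1$.

Take an integer function on the half triangle $\phi\leq0$ with the boundary values of Definition \ref{sphive}(2). Extend it in two ways: let $h$ be its extension by reflection, and let $g$ be its extension with $g(i,j)=g(i-1,j)$ for $\phi(i,j)\geq1$. They agree on $\phi\leq1$. We use superscripts to distinguish their differences, and put $\delta_j=b^g_{Nj}$. Since $b^g_{ij}=\delta_j$ for $\phi(i,j)\geq-1$, we have
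\begin{equation}\label{delta}
\delta_{2k-1}=b^h_{m+k-1,2k-1},\qquad \delta_{2k}=b^h_{m+k,2k}.
\end{equation}
Thus condition (1) of Theorem \ref{sundaram} is condition (3) of Definition \ref{sphive}. Assume it holds. We claim that $h$ is a hive if and only if $g$ is a hive and $\delta$ is a partition.

The values of $\phi$ on a rhombus differ by at most $3$. Hence each rhombus, or its reflection, lies in $\phi\leq1$. So if $g$ is a hive, then $h$ is a hive.

Conversely, let $h$ be a hive. The numbers $a^h_{ij}$ weakly decrease in $i$ and satisfy $a^h_{ij}=-a^h_{N+j+1-i,j}$. Therefore $a^g_{ij}=\max(a^h_{ij},0)$, and $g$ satisfies the first two inequalities of \eqref{rhombus}. If $\phi(i,j)\leq1$, the third inequality is the same for $g$ and $h$. Otherwise it reads $\delta_{j+1}\leq\delta_j$. This holds for odd $j$ by assumption, and for $j=2k$ because
$$\delta_{2k+1}=b^h_{m+k,2k+1}\leq b^h_{m+k,2k}=\delta_{2k}.$$
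Also $\delta_N=b^h_{NN}=c^h_{NN}=\mu_N\geq0$. This proves the claim, and with it the first assertion of Theorem \ref{model}.

\subsection{Hives and networks}
The \emph{honeycomb} of a hive is the following network. It has positive vertices $U_{ij}$ for $1\leq j\leq i\leq N$ and negative vertices $D_{ij}$ for $1\leq j<i\leq N$, with
$$p(U_{ij})=(c_{ij},-b_{ij},-a_{i,j-1}),\qquad p(D_{ij})=(c_{ij},-b_{i-1,j},-a_{ij}).$$
The vertex $D_{ij}$ is joined to $U_{ij}$, $U_{i-1,j}$ and $U_{i,j+1}$ by edges of colors $1$, $2$ and $3$. The remaining edges are rays. The inequalities \eqref{rhombus} say that the lengths are nonnegative.

If the hive is invariant under the reflection, then its honeycomb has the involution
$$U_{ij}\mapsto U_{N+j-i,j},\qquad D_{ij}\mapsto D_{N+j+1-i,j},$$
which acts on positions by $\sigma$. The fixed vertices are $U_{m+k,2k}$ and $D_{m+k,2k-1}$, for $1\leq k\leq m$. These two are joined by a fixed edge, which covers the part of the axis given by
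\begin{equation}\label{axial}
b_{m+k,2k}\leq x_1\leq b_{m+k-1,2k-1}.
\end{equation}
For a symplectic hive, all these edges have length zero. Cancelling their endpoints gives a symmetric network of the same type, which is integral if the hive is.

For the converse we use \cite[Theorem 1]{KT}. It says, in particular, that a finite union of segments and rays in our three directions, with positive integer multiplicities, which is balanced at every point and has $N$ rays in each direction $d_i$ and no others, is the drawing of a unique honeycomb. The vertices of that honeycomb lie at points where nonparallel segments or rays meet.

Apply this to the drawing of an integral symmetric network of type $(\mu,\nu)$. We obtain an integral hive with the required boundary. By uniqueness, it is invariant under the reflection. The edges of the network through a generic point of the axis come in pairs $\{e,\sigma e\}$, so the multiplicity there is even. In the honeycomb, all edges except the fixed ones also come in such pairs. The intervals \eqref{axial} have disjoint interiors, since $b_{m+k,2k+1}\leq b_{m+k,2k}$. Hence each is a single point, and the hive is symplectic. This completes the proof of Theorem \ref{model}.\qed

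\section{Rounding two odd components}

The following proposition is the main step.

\begin{proposition}\label{pair}
Let $A$ and $B$ be distinct odd components of a minimal network. There is an integral symmetric network with the same ray coordinates, color by color, as $A\cup B$.
\end{proposition}

Orient the cycle of each odd component in one of its two directions, and orient every other edge away from the cycle. Each vertex then has one incoming edge and two outgoing edges. Rays point to infinity, and $\sigma$ preserves the orientation.

\subsection{Contacts}
In this subsection we allow $A=B$. Two edges \emph{overlap} if their drawings share a segment of positive length. They are then \emph{concordant} or \emph{opposed}, according to whether their orientations agree.

Regard edges as open segments. A \emph{contact} is an ordered pair consisting of a vertex or edge of $A$ and a vertex or edge of $B$ whose drawings meet, other than two edges of the same color. If a vertex $v$ lies on an edge $f$, then $f$ overlaps exactly one edge $e$ at $v$. So there are five kinds of contacts:
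\begin{enumerate}
\item[(I)] two edges of different colors,
\item[(II)] a vertex and an edge, with $e$ and $f$ opposed,
\item[(III)] a vertex and an edge, with $e$ and $f$ concordant and $e$ incoming,
\item[(IV)] a vertex and an edge, with $e$ and $f$ concordant and $e$ outgoing,
\item[(V)] two vertices, which have the same sign by Lemma \ref{minimal}.
\end{enumerate}
In (II)--(IV), the vertex may belong to either component.

Let $r_A$ and $r_B$ be the degrees. Let $T(A,B)$ be the number of ordered pairs consisting of a ray of $A$ and a ray of $B$ with the same color and coordinate.

\begin{lemma}\label{bezout}
We have $r_Ar_B-T(A,B)=\#\mathrm{(I)}+\#\mathrm{(II)}+2\,\#\mathrm{(III)}$.
\end{lemma}

\begin{proof}
Translate $B$ by a small generic vector. Each contact produces exactly one transversal crossing with $A$, and there are no other crossings. By the tropical B\'ezout theorem \cite[Section 4]{RST}, the total number of contacts is $r_Ar_B$.

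Now consider ordered pairs of concordant edges, one from $A$ and one from $B$. The common segment of such a pair starts at a contact. It also ends at a contact, unless both edges are rays. Thus $T(A,B)$ is the number of starts minus the number of ends.

Contacts of kinds (I) and (II) contribute $0$ to this difference, kind (III) contributes $-1$, and kind (IV) contributes $1$. At a contact of kind (V), either the two incoming edges have the same color, giving two starts and one end, or they do not, giving one start and no end. The contribution is $1$ in both cases. Subtracting from the total number of contacts proves the formula.
\end{proof}

\begin{lemma}\label{self}
For an odd component $A$, we have $T(A,A)<r_A^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{bezout}, it suffices to find a contact of kind (I) or (II) of $A$ with itself. Suppose there is none. List the vertices of the cycle $Z$ in order as $v_0,\ldots,v_{2L-1}$, and let $e_k$ run from $v_k$ to $v_{k+1}$.

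The drawing of $Z$ is connected and invariant under $\sigma$, so it meets the axis. Its edges of color $3$ miss the axis, since their coordinates are not integers. If the axis met the interior of an edge $e$ of color $1$ or $2$, then $(e,\sigma e)$ would be a contact of kind (I). We may therefore assume that $v_0$ lies on the axis, so that $p(v_0)=p(v_L)$.

At a vertex of $Z$, the edges of $Z$ are the two with noninteger coordinates. Their colors are thus determined by the position of the vertex. At $v_0$ and $v_L$ they are $1$ and $2$. Since $e_L=\sigma e_0$, the edges $e_0$ and $e_{L-1}$ have the same color.

Suppose that $k<L/2$, that $p(v_k)=p(v_{L-k})$, and that $e_k$ and $e_{L-k-1}$ have the same color. The two vertices have the same sign, so these edges overlap and are opposed. They have equal lengths, since otherwise the shorter one ends at a contact of kind (II). Hence $p(v_{k+1})=p(v_{L-k-1})$, and the next edges $e_{k+1}$ and $e_{L-k-2}$ again have the same color.

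By induction, $e_{L/2-1}$ and $e_{L/2}$ have the same color. This is impossible, because they meet at $v_{L/2}$.
\end{proof}

\begin{cor}\label{meet}
Any two odd components have a contact of kind $\mathrm{(I)}$, $\mathrm{(II)}$ or $\mathrm{(III)}$.
\end{cor}

\begin{proof}
The number $T(A,B)$ is the scalar product of the vectors recording the number of rays of each color and coordinate. The Cauchy--Schwarz inequality and Lemma \ref{self} give $T(A,B)<r_Ar_B$. Now apply Lemma \ref{bezout}.
\end{proof}

\subsection{Unit shifts}
An odd component can be made integral at the cost of a jump in any chosen edge and its mirror image.

\begin{lemma}\label{shift}
Let $A$ be odd with cycle $Z$, let $e$ be an edge of $A$, and let $\epsilon=\pm1$. Cut $e$ into a tail half $e'$ and a head half $e''$, and cut $\sigma e$ correspondingly. On the edges of the cut graph there is a function $y$, with sum zero at every vertex and $y(\sigma g)=-y(g)$, as follows.
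\begin{enumerate}
\item If $e\notin Z$, then $y(e')=\epsilon$ and $y(e'')=0$. Moreover $|y|=1$ on the two paths from $Z$ to the cuts, $|y|=\frac12$ on $Z$, and $y=0$ elsewhere.
\item If $e\in Z$, then $y(e')=\epsilon/2$ and $y(e'')=-\epsilon/2$. Moreover $|y|=\frac12$ on $Z$, and $y=0$ elsewhere.
\end{enumerate}
In both cases $x+y$ is integer valued.
\end{lemma}

\begin{proof}
In case (1), use alternating values $\pm1$ on the path from $Z$ to the cut, ending with $\epsilon$. Let $v\in Z$ be the start of the path and $\eta$ its first value. On each arc of $Z$ from $v$ to $\sigma v$, use alternating values $\pm\frac12$ starting with $-\eta/2$. Since $L$ is even, both arcs end with $\eta/2$. Define $y$ on the mirror path by $y(\sigma g)=-y(g)$. The sum at $\sigma v$ is then zero, and the same relation holds on $Z$.

In case (2), use alternating values on the arc from $e''$ to $\sigma e'$, starting with $-\epsilon/2$. The arc has $L+1$ pieces, so it also ends with $-\epsilon/2$. Give the other arc the opposite values through $\sigma$.

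Integrality follows from Lemma \ref{components}(3).
\end{proof}

\subsection{Surgery}

\begin{proof}[Proof of Proposition \ref{pair}]
If an edge of the cycle of $A$ overlaps an edge of the cycle of $B$, orient the cycles so that these two edges are opposed. Overlapping edges have the same coordinate, so either both lie on cycles or neither does. By Corollary \ref{meet}, one of the three cases below applies.

In each case we alter $A\cup B$ and construct a displacement $y$ from Lemma \ref{shift}. We always perform the mirror alteration too. It involves different edges and vertices, even when it takes place at the same point. The local computations are invariant under cyclic permutation of the colors, and under exchanging $A$ and $B$.

\smallskip
\emph{Case 1: edges $e$ of $A$ and $f$ of $B$ are opposed.}
Cut them at an interior point of their overlap. The two tail halves lie on opposite sides of this point. Join $e'$ to $f'$, and $e''$ to $f''$. Apply Lemma \ref{shift} to $e$ and to $f$ with the same $\epsilon$. The two functions agree on the joined halves and define $y$.

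\smallskip
\emph{Case 2: there is a contact of kind $\mathrm{(I)}$.}
Say $e$ has color $1$ and $f$ has color $2$. Cut both at the crossing. Attach the halves leaving in the directions $d_1,d_2$ to a new positive vertex, and the other halves to a new negative vertex. Join the two vertices by an edge of color $3$ and length zero.

Let $\alpha,\beta$ be the values of $y$ on the halves of $e,f$ at the positive vertex. Choose the signs in Lemma \ref{shift} so that the values at the negative vertex are $\alpha+1$ and $\beta-1$. Then $-1\leq\alpha\leq0\leq\beta\leq1$. Give the new edge the value $-\alpha-\beta$. In the coordinates $x+y$ its endpoints differ by $d_3$, so its length is $1$.

\smallskip
\emph{Case 3: Case 1 does not apply, and there is a contact of kind $\mathrm{(III)}$.}
Say $v\in A$ has sign $\eta$ and incoming edge $e$ of color $1$, and lies on the edge $f$ of $B$. Neither $e$ nor $f$ is on a cycle, by our choice of orientations. Let $g_2,g_3$ be the outgoing edges at $v$, indexed by color. Cut $f$ at $p(v)$. Replace $v$ by three vertices at the same point, using two new edges $h_2,h_3$ of length zero, also indexed by color:
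$$\begin{array}{c|c|c|c}
\text{vertex}&\text{sign}&\text{edges of colors }1,2,3&\text{values of }y\\ \hline
u_2&\eta&e,\ g_2,\ h_3&(-\eta,0,\eta)\\
u_3&\eta&f',\ h_2,\ g_3&(\eta,-\eta,0)\\
w&-\eta&f'',\ h_2,\ h_3&(0,-\eta,\eta)
\end{array}$$
Extend $y$ by Lemma \ref{shift}(1), letting all of $e$ play the role of its tail half. In the coordinates $x+y$ we have $p(w)-p(u_2)=\eta d_3$ and $p(w)-p(u_3)=\eta d_2$. So both new edges have length $1$.

\smallskip
In all three cases we have a symmetric network with the original ray coordinates, and a displacement $y$ such that $|y|\leq1$ and $x+y$ is integral. It remains to check the lengths of the finite edges other than the new edges of Cases 2 and 3. Each has positive length before the displacement and integer length after it. So it is enough to show that its length changes by at most $1$.

For an endpoint of an edge $g$, let $y_1,y_2$ be the values on the other two edges there. Call $\frac12|y_1-y_2|$ the \emph{slide} of $g$ at that endpoint. By the definition of length, $\ell(g)$ changes by at most the sum of its two slides. Since $y(g)+y_1+y_2=0$, each slide equals
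$$\max(|y_1|,|y_2|)-\tfrac12|y(g)|\ \leq\ 1-\tfrac12|y(g)|.$$

If $|y(g)|=1$, both slides are at most $\frac12$.

If $y(g)=0$, then $g$ has an endpoint which was a head in the original orientation, and all three values of $y$ vanish there. One slide is zero and the other is at most $1$.

If $|y(g)|=\frac12$, each slide is at most $\frac34$. It equals $\frac14$ except possibly at a new vertex of Case 2, or at the start of one of the paths in Lemma \ref{shift}(1). At most one endpoint of $g$ is exceptional. Indeed, the starts of the two paths are $L\geq2$ steps apart, and a component which was cut on its cycle has no such paths. So the slides again have sum at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rounding}]
Choose a minimal network of type $(\mu,\nu)$. By Lemma \ref{components} it has an even number of odd components, and all other components are integral. Pair the odd components arbitrarily and replace each pair using Proposition \ref{pair}.
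\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Symplectic hives of a given type form a rational polyhedron, so (2) and (3) are equivalent by Theorem \ref{model} and scaling. Assume (2). Theorem \ref{model} gives a symmetric network of type $(k\mu,k\nu)$. Dividing its coordinates by $k$ gives one of type $(\mu,\nu)$. Theorems \ref{rounding} and \ref{model} now yield (1).
\end{proof}

\section{Applications}

\subsection{Deciding which representations occur}
Definition \ref{sphive} is a linear system with $O(m^2)$ unknowns, $O(m^2)$ constraints and bounded integer coefficients. Theorem \ref{main} and linear programming give the following.

\begin{cor}
Whether $V(\nu)$ occurs in $L(\mu)$ can be decided in time polynomial in $m$ and the bit length of $\mu$ and $\nu$.
\end{cor}

Let $J=\left(\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right)$. Condition (2) of Theorem \ref{main} says that $\nu$ lies in the moment polytope for the action of the compact symplectic group on the coadjoint orbit of $\mu$; see \cite{BS}. This gives an analogue of the link between Littlewood--Richardson coefficients and Horn's problem.

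\begin{cor}
The representation $V(\nu)$ occurs in $L(\mu)$ if and only if $|\mu|+|\nu|$ is even and there is a Hermitian matrix $H$ with eigenvalues $\mu_1,\ldots,\mu_{2m}$ such that $H-JH^{\top}J^{-1}$ has eigenvalues $\pm\nu_1,\ldots,\pm\nu_m$.
\end{cor}

These criteria also apply to oscillating tableaux. Write $\mu'$ for the conjugate partition, and take $g\geq\max(\mu_1,\nu_1)$. Consider the semistandard oscillating tableaux of \cite{Lee} which have $g$ strips, end at $\nu'$, and pass through shapes with at most $m$ columns. Lee's operators $\tilde e_1,\ldots,\tilde e_{g-1}$ make this set the crystal of a $\mathfrak{gl}_g$-module. By the dual Pieri rule \cite[Theorem 2.3]{Lee}, its character in the strip lengths is the coefficient of the character of $V(\nu)$ in
$$\prod_{i\leq m,\ j\leq g}(1+z_it_j)(1+z_i^{-1}t_j)=\sum_\kappa s_\kappa(z_1^{\pm1},\ldots,z_m^{\pm1})\,s_{\kappa'}(t_1,\ldots,t_g).$$
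So it has $n_{\mu\nu}$ highest weight elements of weight $\mu'$, and the two corollaries determine when one exists.

\subsection{Several tensor factors}

\begin{thm}
Let $\mu^1,\ldots,\mu^s$ be partitions with at most $2m$ parts, and suppose that $|\mu^1|+\cdots+|\mu^s|+|\nu|$ is even. If $V(k\nu)$ occurs in $L(k\mu^1)\otimes\cdots\otimes L(k\mu^s)$ for some $k\geq1$, then $V(\nu)$ occurs in $L(\mu^1)\otimes\cdots\otimes L(\mu^s)$.
\end{thm}

\begin{proof}
Let $s\geq2$. Take copies $\B_j$ of $\B$ for $|j|<s$, with $\sigma$ mapping $\B_j$ to $\B_{-j}$. Draw a network on each, symmetrically. For odd $j$, attach the rays to negative vertices and draw them in the directions $-d_i$, so that the network is the image of an ordinary one under $p\mapsto-p$.

For $0\leq j<s-1$, match the rays of one color on $\B_j$ bijectively with rays of the same color and coordinate on $\B_{j+1}$. Use color $1$ for even $j$ and color $2$ for odd $j$, and make the mirror matchings on the negative side. Regard a matched pair as a \emph{long edge}. It joins vertices of opposite signs and has no length constraint. Only unmatched rays are now called rays. Prescribe their coordinates to be $\pm\nu$ on $\B_0$, $(-1)^j\mu^j$ in color $3$ on $\B_j$ for $j\geq1$, and $(-1)^{s-1}\mu^s$ in the remaining color on $\B_{s-1}$.

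Integral honeycombs with boundary $(\alpha,\beta,\gamma)$ count the invariants in $L(\alpha)\otimes L(\beta)\otimes L(\gamma)$ \cite{KT}. Together with Theorem \ref{model}, this shows that an integral glued network exists exactly when $V(\nu)$ occurs in the tensor product. It remains to round a real glued network. Sections 3 and 5 apply with three changes.

First, in Lemma \ref{minimal}, a displacement which changes no length translates each connected piece in each plane. Pieces on the two outer planes have rays of two colors, so they do not move. Proceeding towards $\B_0$, each piece has rays or long edges of two colors which do not move, so it does not move either.

Second, an odd component has the same degree on all $2s-1$ planes. In Lemmas \ref{bezout} and \ref{self} and Corollary \ref{meet}, the products of degrees are therefore multiplied by $2s-1$. A concordant pair of long edges has both a start and an end, so $T$ counts only unmatched rays, with the plane recorded along with the color and coordinate. It is still a scalar product.

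Third, in Lemma \ref{self} we use the axis of $\B_0$. It separates the glued space into two sides exchanged by $\sigma$, since $d_1$ and $d_2$ point to opposite sides of it. Hence the cycle still meets the axis.

The balance equations, unit shifts and surgeries are unchanged.
\end{proof}

\end{document}
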